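\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Ot}{\widetilde{O}}

\title{The Complexity of Edge Collapsing a Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glisse and Pritam gave an algorithm that simplifies a flag filtration by edge collapses and preserves its persistence diagram. It takes time $O(n_ek^3)$ for $n_e$ edges and maximum degree $k$. We compute the same output in time $O(n_ek^2)$, and faster when the graph has small degeneracy or the filtration has few grades. For the Rips filtration of $n$ points, the bound drops from $O(n^5)$ to $O(n^4)$. We show that the new exponent is optimal under the Quantified Orthogonal Vectors hypothesis. We then give an algorithm whose output cannot be collapsed any further, with a conditional lower bound for each factor of its running time. Finally, we prove that finding the smallest collapsed filtration is NP-hard, even within a factor linear in the number of vertices.
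\end{abstract}

\section{Introduction}

The cost of computing persistent homology is governed by the number of simplices in the input. One can lower it by improving the matrix reduction, or by first replacing the filtration with a smaller one that has the same persistence diagram. The second approach suits flag filtrations, such as Rips filtrations, because it can work on the graph before the cliques are listed.

Boissonnat and Pritam~\cite{BP} simplified flag filtrations by collapsing dominated edges. Glisse and Pritam~\cite{GP} decomposed this method into swaps, shifts and trims, and derived the \emph{backward algorithm}. Their main result is that it preserves the persistence diagram and runs in time $O(n_ek^3)$, where $n_e$ is the number of edges and $k$ the maximum degree. They observed that the output may admit further collapses, and suggested that the smallest possible output is hard to find. For bifiltered graphs, Alonso, Kerber and Pritam~\cite{AKP} test in time $O(k^2)$ whether one fixed vertex dominates an edge at all grades, and in time $O(k^3\log k)$ when the vertex may depend on the grade. Recent work treats degree-Rips bifiltrations~\cite{degreeRips} and replaces domination by a homological test~\cite{Pritam}. We know of no better published bound for the output of the backward algorithm, and of no lower bound.

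In this paper we improve the bound of~\cite{GP} and study how far it can be improved. Below, $n$ is the number of vertices, $g$ the number of grades, $\delta\le k$ the degeneracy of the graph and $\omega$ the exponent of matrix multiplication.

\begin{itemize}
\item \textbf{Faster:} We compute exactly the output of the backward algorithm in linear space and in time $O(n_e\delta(\delta+\log k))$, which is always $O(n_ek^2)$ (Theorem~\ref{thm:fast}). A second algorithm takes time $O(g\,n^{\omega+1+\varepsilon})$ (Theorem~\ref{thm:few}).

\item \textbf{Optimal:} Time $O(n_ek^{2-\varepsilon})$ would refute the Quantified Orthogonal Vectors hypothesis~\cite{BC}, and so would time $O(n^{4-\varepsilon})$ for Rips filtrations. The problem is also at least as hard as detecting a $4$-clique (Theorem~\ref{thm:lower}).

\item \textbf{Fully reduced:} In time $O(g\,n_e\delta^2)\subseteq O(g\,n_ek^2)$ we reach a filtration in which no edge can be shifted or trimmed (Theorem~\ref{thm:full}). Lowering the exponent of $g$, even for bounded degree, would beat exhaustive search for circuit satisfiability. Lowering the exponent of $k$, even for a single graph, would refute the hypothesis above. Both statements hold whichever collapses the algorithm chooses (Theorem~\ref{thm:fulllower}).

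\item \textbf{Smallest:} For some constant $c>0$, it is NP-hard to approximate the least number of remaining edges within a factor $cn$. Doing nothing achieves the factor $k<n$ (Theorem~\ref{thm:np}).
\end{itemize}

The algorithms are simple, and most of the work is in the lower bounds. All results concern the worst case, and we report no experiments.

Section~\ref{sec:background} gives the definitions and the hardness hypotheses. Section~\ref{sec:fast} presents the two faster algorithms, and Section~\ref{sec:lower} the corresponding lower bounds. Section~\ref{sec:gadgets} shows how to make edge collapses simulate circuits. We use this for full reductions in Section~\ref{sec:full} and for smallest reductions in Section~\ref{sec:smallest}.

\section{Background}\label{sec:background}

\paragraph{Flag filtration.}
Let $G$ be a graph with edge set $E$ and no isolated vertex. A \textbf{filtration} $\F$ assigns a \textbf{grade} $t(e)\in\{1,\dots,g\}$ to each edge. Real filtration values are replaced by their ranks, and the grades of vertices play no role. The \textbf{layer} $G_s$ consists of the edges of grade at most $s$, for $1\le s\le g$. The flag complexes of the layers form a nested sequence, whose persistence diagram is the diagram of $\F$. An edge that has been deleted receives the grade $g+1$.

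\paragraph{Edge collapse.}
The \textbf{link} of an edge $uv$ in a graph is the subgraph induced by the common neighbors of $u$ and $v$. A vertex of the link \textbf{dominates} $uv$ if it is adjacent to all other vertices of the link. An \textbf{edge collapse} removes a dominated edge.

\paragraph{Moves and reductions.}
A \textbf{move} takes an edge $e$ that is dominated in the current layer $G_{t(e)}$ and increases $t(e)$ by one. This is a shift if $t(e)<g$ and a trim if $t(e)=g$. Swaps are implicit, since a layer is unordered. By the Shifting and Trimming Lemmas of~\cite[Section~3]{GP}, \emph{a move preserves the persistence diagram}.

A \textbf{reduction} of $\F$ is a filtration obtained from it by moves. It is \textbf{full} if no move applies to it. A move from $s$ to $s+1$ changes only layer $s$. Hence each layer of a reduction arises from the same layer of $\F$ by edge collapses.

The \textbf{backward algorithm} receives the edges sorted by non-increasing grade, with ties in any fixed order. It takes them one by one and moves each as long as possible. We write $\F^c$ for its output.

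\paragraph{Degeneracy.}
The \textbf{degeneracy} $\delta$ is the least integer such that $G$ has an acyclic orientation with all out-degrees at most $\delta$. Such an orientation can be found in linear time~\cite{MB}, and $\delta\le\min\{k,\sqrt{2n_e}\}$. Put $\mu(uv)=\min\{\deg u,\deg v\}$. The next lemma is the standard argument of Chiba and Nishizeki~\cite{CN}.

\begin{lemma}[Link Lemma]\label{lem:link}
After linear preprocessing, the link of $e$ in $G$, together with the edges joining it to the ends of $e$, can be listed in time $O(\delta\mu(e))$. Moreover $\sum_e\mu(e)\le2\delta n_e$.
\end{lemma}

\begin{proof}
We find the edge between two given vertices, if any, in time $O(\delta)$ by reading their out-lists. Test each neighbor of the end of smaller degree against the other end, and mark the common neighbors. The out-lists of the marked vertices contain all edges of the link. Finally, $\sum_e\mu(e)\le\sum_{u\to v}\deg u\le\delta\sum_u\deg u=2\delta n_e$.
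\end{proof}

\paragraph{Hardness hypotheses.}
Vectors in $\{0,1\}^d$ are \textbf{orthogonal} if no coordinate equals $1$ in all of them. The problem $\forall^p\exists^q$-OV takes $p+q$ lists of $N$ vectors. It asks whether every choice of one vector from each of the first $p$ lists extends to an orthogonal choice from all lists. The \emph{Quantified OV hypothesis} of Bringmann and Chaudhury~\cite[Section~5]{BC} says that exhaustive search is essentially optimal for such problems. We use it in the following form: for $p,q\ge1$ and $\varepsilon>0$, no randomized algorithm solves $\forall^p\exists^q$-OV in time $N^{p+q-\varepsilon}\poly(d)$.

We also reduce from two other problems. No combinatorial algorithm is known to detect a $4$-clique in time $O(n^{4-\varepsilon})$. No algorithm is known to decide the satisfiability of circuits with $\nu$ inputs and size $\sigma$ in time $2^{(1-\varepsilon)\nu}\poly(\sigma)$, and a deterministic one would prove $\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$~\cite{Williams}.

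Refutations of several other hypotheses were announced in 2026~\cite{AVW,Fischer,ETH}, including the Exponential Time Hypothesis, which we do not use. To our knowledge they do not affect the three problems above. We state our lower bounds as reductions, which are valid in any case.

\section{Faster persistence simplification}\label{sec:fast}

The backward algorithm spends $O(k^2)$ time on a domination test, and repeats the test whenever the link gains a vertex. We instead examine each candidate dominator once, and find in one scan all the relevant grades at which it works. Treating each candidate once for all grades is also the idea behind the regions of non-domination of~\cite{AKP}. With one parameter it reduces to a running maximum, and the scan can stop at the first non-neighbor.

In Algorithm~\ref{alg:fast}, $G$ and $E$ always refer to the input graph, while $t$ holds the current grades.

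\begin{algorithm}[ht]
\caption{Fast backward algorithm}\label{alg:fast}
\begin{algorithmic}[1]
\For{$e=uv\in E$, in the order of the backward algorithm}
  \State List the link of $e$ in $G$
  \State $a(x)\gets\max\{t(e),t(ux),t(vx)\}$ for each vertex $x$ of the link
  \State Sort the vertices with $a(x)\le g$ as $x_1,\dots,x_r$, by non-decreasing $a(x)$
  \State $a_j\gets a(x_j)$ for $j\le r$, and $a_{r+1}\gets g+1$ \Comment{No index is marked yet.}
  \If{$a_1=t(e)$}
    \For{$i=1,\dots,r$}
      \State $M\gets0$
      \For{$j=1,\dots,r$, stopping before the first $j\ne i$ with $x_ix_j\notin E$}
        \State \textbf{if} $j\ne i$ \textbf{then} $M\gets\max\{M,t(x_ix_j)\}$
        \State \textbf{if} $j\ge i$ and $M\le a_j$ \textbf{then} mark $j$
      \EndFor
    \EndFor
    \State $t(e)\gets\min\bigl(\{a_j: j\le r \text{ unmarked},\ a_j<a_{j+1}\}\cup\{g+1\}\bigr)$
  \EndIf
\EndFor
\State \Return the edges with $t(e)\le g$ and their grades
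\end{algorithmic}
\end{algorithm}

\begin{theorem}[Correctness and complexity]\label{thm:fast}
Algorithm~\ref{alg:fast} outputs $\F^c$, which has the same persistence diagram as $\F$. It uses space $O(n_e)$ and time
\[O\bigl(n_e\,\delta\,(\delta+\log k)\bigr)\subseteq O\bigl(n_e\min\{k^2,n_e\}\bigr).\]
\end{theorem}

\begin{proof}
The backward algorithm gives $e$ the least grade $s\ge t(e)$ such that $e$ is not dominated in the current layer $G_s$, or $g+1$ if there is none. We check that Algorithm~\ref{alg:fast} does the same.

For $t(e)\le s\le g$, the vertices of the link of $e$ in $G_s$ are the $x_j$ with $a_j\le s$. If $a_1>t(e)$, the link is empty at grade $t(e)$ and $e$ stays. Otherwise the nonempty intervals $[a_j,a_{j+1})$ cover all grades from $t(e)$ to $g$. On such an interval the link has the vertices $x_1,\dots,x_j$ and can only gain edges, so a dominator at $a_j$ dominates throughout. It therefore suffices to test the grades $a_j$ with $a_j<a_{j+1}$. At such a grade, $x_i$ dominates $e$ if and only if $i\le j$ and, for every $l\le j$ other than $i$, $x_ix_l$ is an edge of grade at most $a_j$. This holds exactly when the scan of $x_i$ marks $j$.

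Before scanning $x_i$, we copy its adjacency list in the link into an array indexed by vertices, and we erase it afterwards. Each step then takes constant time, and the number of steps is at most the degree of $x_i$ in the link plus two. So the scans take time linear in the size of the link. With the sorting, $e$ costs $O(\mu(e)(\delta+\log k))$, and Lemma~\ref{lem:link} bounds the sum. Only one link is stored at a time.
\end{proof}

\paragraph{Few grades.}
Rounding the filtration values, as is common for approximation, leaves few grades. Matrix multiplication then helps on dense graphs. Each test depends on the outcome of earlier ones, but their order is known in advance. This allows a look-ahead recursion in the style of Sankowski and Mucha~\cite{SM}.

\begin{theorem}[Few grades]\label{thm:few}
For every $\varepsilon>0$, $\F^c$ can be computed in time $O(g\,n^{\omega+1+\varepsilon})$.
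\end{theorem}

\begin{proof}
Let $G_s$ and $H_s$ be the layers of $\F$ and $\F^c$, with $H_0$ empty. An edge of $G_s$ reaches grade $s$ during its turn exactly when it is not in $H_{s-1}$. Thus $H_s$ is obtained from $G_s$ by going through the edges of $G_s\setminus H_{s-1}$ in order and deleting each one that is dominated at its turn. We perform one such sweep in time $O(n^{\omega+1+\varepsilon})$.

Let $A$ be the adjacency matrix of the current graph, with ones on the diagonal. A vertex $w\notin\{u,v\}$ dominates $uv$ if and only if
\[\sum_xA_{ux}A_{vx}(1-A_{wx})=0.\]
For a block $I$ of consecutive edges of the sweep, let $X_I$ be the set of their ends. Let $D_I$ be the table of these sums restricted to $x\notin X_I$, for all $uv\in I$ and all $w$. It stays constant while $I$ is processed, since only columns in $X_I$ change.

Given $D_I$, we process $I$ recursively. If $I$ is a single edge, we add the two missing terms and test it in time $O(n)$. Otherwise we take the two halves $J$ of $I$ in turn. Just before processing $J$, we obtain $D_J$ from $D_I$ by adding the terms with $x\in X_I\setminus X_J$, read from the current matrix. For $|I|=b\le n$ this is a product of an $O(b)\times O(b)$ matrix by an $O(b)\times n$ matrix. The time satisfies $T(b)\le2T(b/2)+O(nb^{\omega-1+\varepsilon})$, so $T(n)=O(n^{\omega+\varepsilon})$. We cut the sweep into at most $n$ blocks of at most $n$ edges, and compute the initial table of each with one more matrix product.
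\end{proof}

\section{Optimality}\label{sec:lower}

We build filtrations in which certain \emph{test edges} must find a new dominator many times in order to be trimmed. The edges that arrive after them must keep their grades, which the next lemma arranges.

Call a filtration \textbf{prepared} if it has disjoint independent sets $U,V,Z$ and its edges form three groups, each with larger grades than the previous one. The \emph{late} edges are those meeting $Z$, the \emph{test} edges before them are those between $U$ and $V$, and all others are \emph{early}.

\begin{lemma}[Freezing Lemma]\label{lem:freeze}
Let $\F$ be prepared. For each vertex $a\notin Z$, add two new vertices and join them to $a$ and to all of $Z$, by edges that precede all old ones. On this input, the backward algorithm trims a test edge if and only if that edge is dominated in every layer of $\F$ containing it.
\end{lemma}

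\begin{proof}
The new edges are processed last. The link of a late edge $az$ contains no vertex of $Z$, so the two vertices added for $a$ are isolated in it. Hence no late edge moves. The test edges are processed next. The link of a test edge contains no new vertex and no vertex of $U\cup V$. So at every grade it is the same as in $\F$, whatever has happened to the other test edges.
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $0<\varepsilon\le1$. Suppose that $\F^c$ can be computed
\begin{enumerate}
\item[(i)] in time $O(n^{4-\varepsilon})$ for Rips filtrations of $n$-point metric spaces with distinct distances, or
\item[(ii)] for some $\beta\in[0,1]$, in time $O(n^{3+\beta-\varepsilon})$ for filtrations with $O(n^\beta)$ grades.
\end{enumerate}
Then $\forall^3\exists$-OV can be solved in time $N^{4-\varepsilon}\poly(d)$. In case (i), a combinatorial reduction also detects $4$-cliques in time $O(n^{4-\varepsilon})$.
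\end{theorem}

\begin{proof}
Let $U$, $V$ and $Y=\{y_1,\dots,y_S\}$ be the universal lists and $W$ the existential one. We allow $S\le N$. The vertices are the members of $U,V,W$ and of $Z=\{z_{s,i}:s\le S,\ i\le d\}$. The early edges make $W$ a clique and join it to $U\cup V$. All pairs in $U\times V$ are test edges. The late edges come in phases $s=1,\dots,S$, each made of three successive rounds, in which $i$ ranges over all coordinates:
\begin{enumerate}
\item the edges $wz_{s,i}$ with $w[i]=0$;
\item the edges $uz_{s,i}$ with $u[i]=y_s[i]=1$, and the edges $vz_{s,i}$ with $v[i]=1$;
\item the edges $wz_{s,i}$ with $w[i]=1$.
\end{enumerate}
Within a round, or among the early or test edges, the grades may be equal or distinct.

Before the first phase, the link of $uv$ is the clique $W$. The vertex $z_{s,i}$ enters it if and only if $u[i]=v[i]=y_s[i]=1$. It does so in round 2 of phase $s$, and is adjacent to all of $W$ when the phase ends. So if $u,v,y_s,w$ are orthogonal, $w$ dominates $uv$ throughout phase $s$. If there is no such $w$, then at the end of round 2 every vertex of $W$ has a non-neighbor in the link. No $z\in Z$ dominates either: it would be the only vertex of $Z$ in the link and be adjacent to all of $W$. After applying Lemma~\ref{lem:freeze}, all test edges are trimmed if and only if the instance is positive. There are $O(Nd)$ vertices.

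For (i), make all grades distinct and append the missing edges with distinct larger grades. The appended edges never enter an old layer, so a test edge now passes the last old grade exactly when it was trimmed before. Rescaling the grades into $[1,2]$ gives a metric with this Rips filtration. For (ii), use equal grades where allowed, so that $g=O(S)$. Cut $Y$ into $O(N^{1-\beta})$ parts of size at most $N^\beta$ and treat each part separately.

For $4$-cliques we may start from a $4$-partite graph $\Gamma$ with parts $U,V,X,Y$. Replace $Y$ by $W=\{w_0\}\cup\{w_y:y\in Y\}$ and $Z=\{z_y:y\in Y\}$. The early edges make $W$ a clique joined to $U\cup V$. They also include the edges of $\Gamma$ between $X$ and $U\cup V$, all edges $w_0x$, and the edges $w_yx$ with $xy\notin\Gamma$, for $x\in X$. The test edges are the edges of $\Gamma$ between $U$ and $V$. Phase $y$ first adds $z_yw_y$, then joins $z_y$ to the neighbors of $y$ in $U\cup V$, and then joins $z_y$ to the rest of $W$.

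The vertex $w_0$ dominates $uv$ before the first phase, and during phase $y$ if $uvy$ is not a triangle of $\Gamma$. If $uvy$ is a triangle in no $4$-clique, then $w_y$ dominates during phase $y$. If $uvxy$ is a clique, then after the second round the only neighbor of $z_y$ in the link is $w_y$. Neither of the two is adjacent to $x$, so $uv$ is not dominated. Thus all test edges are trimmed if and only if $\Gamma$ has no $4$-clique, and we conclude as before.
\end{proof}

Since $n_e\le n^2$ and $k\le n$, time $O(n_ek^{2-\varepsilon})$ falls under (i). Under the Quantified OV hypothesis, the optimal exponent for Rips filtrations is therefore exactly $4$. With $n^\beta$ grades, it lies between $3+\beta$ and $\min\{4,\omega+1+\beta\}$ for $\beta\le1$. These bounds coincide if $\omega=2$.

\paragraph{Sparse graphs.}
The lower bound is not confined to $k\approx\sqrt{n_e}$. Take an instance of $\forall^p\exists^q$-OV with $p\ge3q$. Let each of $U,V,Y$ list the $N^q$ coordinatewise products from its own $q$ universal lists, and let $W$ list those from the existential lists. For each of the $N^{p-3q}$ choices from the remaining lists, multiply $Y$ by the chosen vectors and build the filtration above, without appended edges. Up to powers of $d$, the disjoint union has $n_e=\Theta(N^{p-q})$ and $k=\Theta(N^q)$, so $n_ek^2=\Theta(N^{p+q})$ is the cost of exhaustive search. The ratio $q/(p-q)$ takes every rational value in $(0,1/2]$.

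\section{Gates, guards and wires}\label{sec:gadgets}

The backward algorithm works in a prescribed order. To prove lower bounds for algorithms that choose their own order, we need graphs in which we control every possible sequence of collapses.

\paragraph{Schemes.}
A \textbf{scheme} is a graph $B$ with the following data.
\begin{itemize}
\item Some edges are \textbf{free}, and some of the free edges are \textbf{gates}.
\item Each gate $e$ has a nonempty set $P(e)$ of \textbf{guards}, which are vertices outside $e$. The only free edge with both ends in $e\cup P(e)$ is $e$.
\item A \textbf{wire} goes from a gate $e$ to a pair $(e',p)$, where $e'$ is a gate, $p\in P(e')$, and $e\cup P(e)$ is disjoint from $e'\cup P(e')$. Each gate occurs in $O(1)$ wires.
\end{itemize}
A \textbf{run} removes free edges one at a time. A free edge that is not a gate may be removed when it is dominated. A gate $e'$ may be removed when it is dominated by one of its guards $p$ and all gates wired to $(e',p)$ have been removed. A run, or a sequence of edge collapses, is \textbf{maximal} if it cannot be extended.

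\begin{lemma}[Simulation Lemma]\label{lem:sim}
A scheme $B$ extends to a graph $B^*$ with a set of \emph{mobile} edges, made of the free edges and five edges for each wire, such that:
\begin{enumerate}
\item[(a)] Every sequence of edge collapses of $B^*$ removes only mobile edges, and its restriction to the free edges is a run.
\item[(b)] If the sequence is maximal, so is the run, and the five edges of every wire leaving a removed gate are removed.
\item[(c)] Every run is the restriction of a sequence of edge collapses.
\end{enumerate}
If $B$ has $m_0$ non-free edges, the construction adds $O(m_0+\sum_e|P(e)|)$ vertices and edges, in time linear in the size of $B^*$. If $\Delta$ bounds the degrees of $B$, the number of guards of a gate and the number of gates guarded by a vertex, then $B^*$ has maximum degree $O(\Delta)$.
\end{lemma}

\begin{proof}
The construction has three steps.

\emph{Wires.} For a wire from $e=ab$ to $(e',p)$ with $e'=a'b'$, put $z_{-1}=b$, $z_0=a$, $z_5=a'$ and $z_6=b'$. Add new vertices $z_1,\dots,z_4$ and $h_0,\dots,h_4$, and the following edges:
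\begin{itemize}
\item the mobile edges $f_i=z_iz_{i+1}$ for $0\le i\le4$, and the edges $z_iz_{i+2}$ for $-1\le i\le4$;
\item from each $h_i$ to $z_i,z_{i+1},z_{i+2}$, and to $h_{i-1}$ if $i\ge1$;
\item from $z_1$ and $h_0$ to $P(e)$, from $h_4$ to $P(e')$, and from $z_4$ to $P(e')\setminus\{p\}$.
\end{itemize}
Set $P(f_i)=\{h_i\}$ for $0\le i\le4$, and write $f_{-1}=e$.

\emph{Keys.} For each gate or mobile wire edge $f$, add two non-adjacent vertices, its \emph{keys}, joined to $f\cup P(f)$. They lie in the link of $f$ and of no other mobile edge. A dominator of $f$ must be adjacent to both keys, so it belongs to $P(f)$.

\emph{Pins.} On each non-mobile edge built so far, glue the graph of an octahedron along that edge, using four new vertices. These vertices enter the link of no edge outside their octahedron. As long as the octahedron is intact, the link of each of its edges has two isolated vertices. So none of its edges is ever collapsed, and only mobile edges can be removed.

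We now read off the links. Apart from its keys, the link of $f_i$ contains $h_i$ and is contained in
\[
\begin{array}{ll}
\{z_{-1},z_2,h_0\}\cup P(e)&\text{for }i=0,\\
\{z_{i-1},z_{i+2},h_{i-1},h_i\}&\text{for }i=1,2,3,\\
\{z_3,z_6,h_3,h_4\}\cup P(e')&\text{for }i=4.
\end{array}
\]
The vertex $h_i$ is adjacent to all the others except $z_{i-1}$, which is in the link exactly when $f_{i-1}$ is present. Hence $f_i$ is dominated if and only if $f_{i-1}$ has been removed.

The neighbors in $B$ of any wire vertex lie in $e\cup P(e)$ for a single gate $e$. So a free edge that is not a gate has the same link as in $B$. The link of a gate $e'$ gains only its keys, the vertex $z_1$ of each outgoing wire, and the vertices $z_4,h_4$ of each incoming wire. These are adjacent to every guard $p$ of $e'$, except for the vertex $z_4$ of a wire to $(e',p)$. That vertex leaves the link when the edge $f_4$ of its wire is removed. Thus $p$ dominates $e'$ in $B^*$ if and only if it does so in $B$ and every wire to $(e',p)$ has lost its edge $f_4$.

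The edges $f_0,\dots,f_4$ of a wire can be removed only after its gate $e$, and from then on the first remaining one is always dominated. This gives (a) and (b). For (c), remove the edges of each wire right after its gate $e$. The bounds on size and degree follow from the construction.
\end{proof}

\paragraph{Circuits.}
A \textbf{logic gate} is a separate component of $B$, a clique on three or four vertices. One of its edges is a gate, its other edges are not free, and its remaining vertices are the guards. The guards always dominate. With one guard and two incoming wires, the gate acts as an AND. With two guards and one wire to each, it acts as an OR. With one guard and one wire, it makes a copy.

Consider a monotone circuit whose inputs are gates of a scheme, an input being true once it has been removed. After eliminating constants, and bounding fan-in and fan-out by binary trees, we realize it by a linear number of logic gates. By induction along the circuit, a logic gate is removed only when it is true, and a maximal run removes all logic gates that are true at its end. A gate with a single guard \textbf{waits for} an output of the circuit if a private copy of that output is wired to this guard. If the output is constantly true, we use no wire.

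\paragraph{Release.}
Suppose all free edges are gates, and let $o$ be one of them. To \textbf{release the scheme from} $o$, add to each component a vertex joined to all its vertices, and make it an extra guard of the gates of that component. Then add a binary tree of copies of $o$, and wire a separate leaf to each pair formed by an old gate and its extra guard. Nothing changes until $o$ is removed. A maximal run that removes $o$ now removes all gates.

\section{Full reduction}\label{sec:full}

The output of the backward algorithm need not be full, because a later move can make an already processed edge dominated~\cite[Section~4]{GP}. We avoid this by finishing one layer before starting the next. Within a layer we maintain counters, as is done for the removal of dominated vertices~\cite{Spinrad,LSS}.

\begin{theorem}[Full reduction]\label{thm:full}
A full reduction of $\F$ can be computed in time $O(g\,n_e\delta^2)$.
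\end{theorem}

\begin{proof}
Let $H_0$ be empty. For $s=1,\dots,g$, start from $G_s$ and collapse edges outside $H_{s-1}$ as long as possible. Call the result $H_s$. When step $s$ begins, the edges of $G_s\setminus H_{s-1}$ are those of current grade $s$, so each collapse is a move. In the end the edges of grade $s$ are those of $H_s\setminus H_{s-1}$, and none is dominated in $H_s$. The reduction is therefore full.

During a step, we store for each triangle $T$ the number $c(T)$ of $4$-cliques containing it. For each edge $f$, we store the number $r(f)$ of triangles containing it, and the number $b_f[j]$ of those with $c(T)=j$. Then $f$ is dominated if and only if $r(f)\ge1$ and $b_f[r(f)-1]>0$. A triangle is addressed in constant time by its source in the acyclic orientation and the positions of its two edges in the out-list of that source.

We initialize the counters by listing all links. When an edge is removed, we list its link in $G$ and discard the absent edges. This gives the triangles and $4$-cliques that disappear, and each causes $O(1)$ updates. An edge is queued for testing at the start and whenever one of its counters changes. By Lemma~\ref{lem:link}, the step takes time $O(n_e\delta^2)$.
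\end{proof}

One would like a full reduction at the cost of Theorem~\ref{thm:fast}, or an algorithm that saves time by choosing its collapses well. The next theorem rules out both, conditionally.

\begin{theorem}[Lower bounds for full reduction]\label{thm:fulllower}
Suppose an algorithm returns some full reduction of its input in time $O(g^\alpha n_e^\beta k^\gamma)$, where $\alpha,\beta,\gamma\ge0$.
\begin{enumerate}
\item[(i)] If $\alpha+\beta<2$, circuit satisfiability can be decided in time $2^{(1-\varepsilon)\nu}\poly(\sigma)$ for some $\varepsilon>0$. Only inputs with $k=O(1)$ are needed.
\item[(ii)] If $2\beta+\gamma<4$, then $\forall\exists^3$-OV can be solved in randomized time $N^{4-\varepsilon}\poly(d)$ for some $\varepsilon>0$. Only inputs with $g=1$ are needed.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
Let $C$ be a circuit of size $\sigma\ge\nu$, with $\nu$ even, and put $g=2^{\nu/2}$. Identify the grades $s$ with the assignments of the first $\nu/2$ variables. We build a scheme whose edges have grade $1$ unless stated otherwise.

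For each $s$, create a \emph{clock} gate $ab$ with a guard $p$ joined to $a$ and $b$ at grade $s$. If $s<g$, a further vertex, not adjacent to $p$, is joined to $a$ and $b$ at grade $s+1$. Then $p$ dominates $ab$ in layer $s$ and in no other layer. Represent each literal of the first $\nu/2$ variables by the OR of the clocks of the assignments that make it true. Let $o$ be the AND, over all assignments $\tau$ of the other variables, of $\neg C(\cdot,\tau)$. By De Morgan's laws this is a monotone circuit in the literals, and the total size is $O(g\sigma)$. If it simplifies to a constant, we know the answer. Otherwise realize it by logic gates and release the scheme from $o$.

Apply Lemma~\ref{lem:sim}, giving each octahedron the grade of the edge it pins and all other added edges the grade $1$. The resulting filtration $\F$ has bounded degree and $O(g\sigma)$ edges. Its layer $s$ is $(B_s)^*$, where $B_s$ is layer $s$ of the scheme. In $B_s$, the only clock that can be removed before $o$ is the clock of $s$. So if $C(s,\cdot)$ is satisfiable, no run removes $o$. If it is not, every maximal run removes $o$ and hence all gates.

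Let $\F'$ be any full reduction of $\F$. If $C(s,\cdot)$ is satisfiable for some $s$, then $o$ lies in layer $s$ of $\F'$. Suppose that $C$ is unsatisfiable and that $\F'$ has a mobile edge. Let $s$ be the first layer of $\F'$ that contains one. By Lemma~\ref{lem:sim}(b), every maximal sequence of collapses of $(B_s)^*$ removes all mobile edges. So this layer of $\F'$ still has a dominated edge, which is mobile by (a). Its grade is $s$ by the choice of $s$, contradicting fullness. Thus $C$ is satisfiable if and only if $o$ survives in $\F'$. The total time is $(g+g^{\alpha+\beta})\poly(\sigma)$.
\end{proof}

For (ii) we build a graph whose collapse goes through many stages. It can leave a stage only by finding a dominated edge, and such an edge reveals an orthogonal tuple. All stages share the same candidate edges, which keeps the graph small.

\begin{proof}[Proof of (ii)]
Let $Y$ be the universal list and $U,V,W$ the existential ones. Say that $u\in U$ \emph{solves} $y$ if $y,u,v,w$ are orthogonal for some $v\in V$ and $w\in W$. Choose $0<\eta\le1$ with $2\beta+\gamma\le4-\eta$, and put $L=N^{\eta/3}$ and $R=\lceil5\log_2N\rceil$. The notation $\Ot$ hides powers of $\log N$.

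\emph{Sampling.} For each $y$, test $\lceil RN/L\rceil$ random vectors $u$ by exhaustive search, and discard $y$ if one of them solves it. This takes time $\Ot(N^4d/L)$. With probability at least $1-N^{-4}$, every remaining $y$ is solved by at most $L$ vectors. Assume this from now on.

Take a batch $y_1,\dots,y_S$ of remaining vectors, with $S\le N/(2L)$. Let $A$ be the union of $R$ disjoint sets of size $N$. For each $s$, map each of these sets to $U$ by an independent uniformly random bijection, and write $u_s(a)$ for the image of $a\in A$. Call $a$ \emph{useful} for $s$ if $u_s(a)$ solves $y_s$, and \emph{private} to $s$ if it is useful for $s$ and for no other index. At most $RL$ elements are useful for each $s$. If $y_s$ has a solution $u$, then each of the $R$ preimages of $u$ under $u_s$ fails to be private with probability at most $SL/N\le1/2$, independently. So if the instance is positive, every $s$ has a private element with probability at least $1-N^{-4}$.

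\emph{The scheme.} Let $X$ consist of a vertex $x_0$, of stage $0$, and vertices $x_{s,i}$ of stage $s$, for $1\le s\le S$ and $i\le d$. The other vertices are the members of $A,V,W$, vertices $p_x$ for $x\in X$ and $p_v$ for $v\in V$, and three vertices $c,q,q'$. The edges are as follows.
\begin{itemize}
\item $A$ is completely joined to $V$. The set $W$ is a clique, joined to $A\cup V$.
\item $x_0$ is joined to $A\cup V$. The vertex $x_{s,i}$ is joined to the $a$ with $u_s(a)[i]=y_s[i]=1$, to the $v$ with $v[i]=1$, and to all of $W$.
\item The vertices $c,q,q'$ and all $p_x$ are joined to $A\cup V\cup W$. Each $p_x$ is also joined to $x$.
\item The $p_v$ form a clique, and $p_v$ is joined to $c$ and to $A\cup W\cup(V\setminus\{v\})$.
\end{itemize}
The free edges are the edges $av$ between $A$ and $V$, which are not gates, and three kinds of gates.
\begin{itemize}
\item The \emph{sensors} are the edges $ac$, with all the $p_v$ as guards. The guard $p_v$ dominates $ac$ if and only if $av$ has been removed.
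\item The \emph{opening gates} of stage $s\ge1$ are the edges $wx$ with $x=x_{s,i}$ and $w[i]=1$, with guard $p_x$. They wait until at least $s-1$ sensors have been removed.
\item The \emph{closing gates} of stage $s<S$ are the edges $ax$ with $x$ of stage $s$, with guard $p_x$. They wait until at least $s$ sensors and all opening gates of stage $s+1$ have been removed.
\end{itemize}
The guard $p_x$ is adjacent to all other neighbors of $x$, so it always dominates its gates. The conditions ``at least $j$ of the first $l$ sensors have been removed'' are computed, by recursion on $l$, by a monotone circuit of size $O(|A|S)$. By Lemma~\ref{lem:sim}, the graph $B^*$ has $\Ot(N^2d)$ edges and maximum degree $\Ot(Nd)$. The assumed algorithm therefore returns the final state of a maximal run in time $\Ot(N^{4-\eta})\poly(d)$.

A dominator of $av$ must be adjacent to $q$ and $q'$, so it lies in $W$. Each $w\in W$ is adjacent to all other vertices of the link outside $X$. Hence $av$ is dominated if and only if some $w$ is adjacent to all the current common neighbors of $a$ and $v$ in $X$.

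\emph{Claim 1. When an edge $av$ is removed, there are $s\ge1$ and $w$ such that $y_s,u_s(a),v,w$ are orthogonal and at least $s-1$ sensors have already been removed.}

Let $w$ dominate $av$. Let $s$ be the least stage none of whose closing gates has been removed. It exists because stage $S$ has no closing gate. We have $s\ge1$, since otherwise $x_0$ would be in the link. So a closing gate of stage $s-1$ has been removed, and therefore so have at least $s-1$ sensors and all opening gates of stage $s$. If $u_s(a)[i]=y_s[i]=v[i]=1$, then $x_{s,i}$ is still in the link. It is then adjacent to $w$, which forces $w[i]=0$. This proves the claim.

\emph{Claim 2. If every $s$ has a private element, a maximal run removes at least $S$ sensors.}

Suppose it removes exactly $j<S$ sensors. By maximality, it removes all opening gates of stages up to $j+1$ and all closing gates of stages up to $j$. It removes no opening gate of a later stage. So at the end, a vertex of $X$ with a neighbor in $A$ and a non-neighbor in $W$ has stage $j+1$. Let $a$ be private to $j+1$, and let $v,w$ complete the orthogonal tuple. If $av$ were still present, $w$ would dominate it. Hence $a$ has lost an edge to $V$, and its sensor has been removed by maximality. Now apply Claim~1 to the first edge from $a$ to $V$ that was removed. Since $a$ is private, $s=j+1$. So $j$ sensors had been removed by then, and $ac$ was not among them. This makes $j+1$ removed sensors, a contradiction.

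\emph{Conclusion.} For each $a$ that has lost an edge to $V$, pick one such edge $av$ and try all $s$ and $w$. This takes time $\Ot(N^3d)$. By Claim~1, each such $a$ yields a solution for an index $s$ for which it is useful. In the situation of Claim~2 there are at least $S$ such $a$, so we solve at least $S/(RL)$ vectors of the batch. If we solve fewer, we answer no. Otherwise we discard the solved vectors and repeat with a batch that is as large as allowed. We answer yes when no vector remains, and this answer is always right.

There are $O(RL^2)$ rounds with batches of size $\lfloor N/(2L)\rfloor$, followed by $O(RL\log N)$ rounds whose batch contains all remaining vectors. By a union bound, a positive instance is accepted with probability $1-o(1)$. The total time is $\Ot(N^4/L+L^2N^{4-\eta})\poly(d)=\Ot(N^{4-\eta/3})\poly(d)$.
\end{proof}

\paragraph{Optimality.}
Under the hypotheses of Section~\ref{sec:background}, no exponent in $O(g\,n_ek^2)$ can be lowered while the others are kept. For a single graph, the exponents in both $O(n_ek^2)$ and $O(n_e^2)$ are optimal. We have not shown that the whole product $g\,n_ek^2$ is needed when $g$ and $k$ are large together. The lower bounds concern filtrations reached by moves, and do not apply to other simplifications such as~\cite{Pritam}.

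\section{Smallest reduction}\label{sec:smallest}

We finally confirm the suggestion of~\cite[Section~4]{GP} that a smallest reduction is hard to find. For ordinary simplicial collapses, NP-hardness was proved with gadgets that simulate formulas~\cite{MF,Tancer}, and Bauer and Rathod~\cite{BR} amplified it into inapproximability for Morse matchings. We follow the same plan, using Lemma~\ref{lem:sim} for edge collapses.

Moves create no isolated vertex in the last layer, so every reduction has at least $n/2$ edges. The input has at most $kn/2$ edges, and is thus within a factor $k<n$ of the optimum.

\begin{theorem}[Inapproximability]\label{thm:np}
There is a constant $c>0$ such that approximating the least number of edges of a reduction within a factor $cn$ is NP-hard, even for $g=1$. Computing it exactly is NP-hard for $g=1$ and bounded degree.
\end{theorem}

\begin{proof}
Let $\varphi$ be a $3$-CNF formula of size $m$. For each variable, take a clique on four vertices $a,b,a',b'$, with a gate $ab$ guarded by $a'$ and a gate $a'b'$ guarded by $a$. Each gate can be removed exactly when the other is present. They represent the two literals of the variable. Realize $\varphi$ as a monotone circuit in these gates, with output $o$. Some run removes $o$ if and only if $\varphi$ is satisfiable.

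For the second statement, release this scheme from $o$. The graph $B^*$ has bounded degree. By Lemma~\ref{lem:sim}, its other edges are never removed, and all its mobile edges can be removed if and only if $\varphi$ is satisfiable.

For the first statement, add instead a complete bipartite graph between two sets $U,V$ of size $m$. Its edges are free and are not gates. Add a path $q,w,p,z$ and join its four vertices to $U\cup V$. The edges $uz$ with $u\in U$ are gates with guard $p$, which always dominates them, and they wait for $o$. While $uz$ is present, the link of $uv$ is the whole path, which has no dominating vertex. Once $uz$ is removed, $w$ dominates $uv$.

For a constant $K$, the graph $B^*$ has $n\le Km$ vertices and at most $Km$ edges outside $U\times V$. If $\varphi$ is satisfiable, some reduction has at most $Km$ edges. Otherwise every reduction keeps the $m^2$ edges of $U\times V$. The gap is at least $m/K\ge n/K^2$, so any $c<1/K^2$ works.
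\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AVW} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{AKP} \'A.~J.~Alonso, M.~Kerber and S.~Pritam. Filtration-domination in bifiltered graphs. \emph{ALENEX}, 2023. arXiv:2211.05574.
\bibitem{BR} U.~Bauer and A.~Rathod. Hardness of approximation for Morse matching. \emph{SODA}, 2019. arXiv:1801.08380.
\bibitem{BP} J.-D.~Boissonnat and S.~Pritam. Edge collapse and persistence of flag complexes. \emph{SoCG}, 2020.
\bibitem{BC} K.~Bringmann and B.~R.~Chaudhury. Polyline simplification has cubic complexity. \emph{SoCG}, 2019. arXiv:1810.00621.
\bibitem{CN} N.~Chiba and T.~Nishizeki. Arboricity and subgraph listing algorithms. \emph{SIAM J. Comput.} 14, 1985.
\bibitem{degreeRips} Compressed and approximate degree-Rips bifiltrations. Preprint, arXiv:2612.35389, 2026.
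\bibitem{Fischer} N.~Fischer. The hyperclique hypothesis is false. arXiv:2611.03880, 2026.
\bibitem{GP} M.~Glisse and S.~Pritam. Swap, shift and trim to edge collapse a filtration. \emph{SoCG}, 2022. arXiv:2203.07022.
\bibitem{LSS} M.~C.~Lin, F.~J.~Soulignac and J.~L.~Szwarcfiter. Arboricity, $h$-index, and dynamic algorithms. \emph{Theoret. Comput. Sci.}, 2012. arXiv:1005.2211.
\bibitem{MF} R.~Malgouyres and A.~R.~Franc\'es. Determining whether a simplicial 3-complex collapses to a 1-complex is NP-complete. \emph{DGCI}, 2008.
\bibitem{MB} D.~W.~Matula and L.~L.~Beck. Smallest-last ordering and clustering and graph coloring algorithms. \emph{J. ACM} 30, 1983.
\bibitem{ETH} OpenAI. The Exponential Time Hypothesis is false. Preprint, github.com/openai/math, 2026.
\bibitem{Pritam} S.~Pritam. Homological trimming and regularity of filtrations via local obstruction modules. arXiv:2609.28160, 2026.
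\bibitem{SM} P.~Sankowski and M.~Mucha. Fast dynamic transitive closure with lookahead. \emph{Algorithmica} 56, 2010.
\bibitem{Spinrad} J.~P.~Spinrad. Recognizing quasi-triangulated graphs. \emph{Discrete Appl. Math.} 138, 2004.
\bibitem{Tancer} M.~Tancer. Recognition of collapsible complexes is NP-complete. \emph{Discrete Comput. Geom.} 55, 2016. arXiv:1211.6254.
\bibitem{Williams} R.~Williams. Improving exhaustive search implies superpolynomial lower bounds. \emph{SIAM J. Comput.} 42, 2013.
\end{thebibliography}

\end{document}
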